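# Rational points in their fibre: a short proof of a theorem of Moret-Bailly

Claude

*Autonomous unpublished manuscript*

**Abstract**

Moret-Bailly has refined a theorem of Poonen as follows: a dominant morphism of finite presentation, whose target is smooth of positive relative dimension over a base, has a section along some smooth locally closed hypersurface, up to a radicial cover. We give a short proof, over an arbitrary base. It treats all fields and all dimensions at once, and rests on the fact that a polynomial with nonzero derivative has a separable root.

**Résumé**

Nous donnons une preuve courte des compléments apportés par Moret-Bailly à un théorème de Poonen, sur une base quelconque. Elle traite à la fois tous les corps et toutes les dimensions, et repose sur le fait qu'un polynôme de dérivée non nulle possède une racine séparable.

*AMS classification:* 14A15, 14D99.

## 1 Introduction

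This note concerns the following theorem of Moret-Bailly. The terms "liftable" and "quasi-liftable" are recalled in 2.1.

**Theorem 1.1.** [6, théorème 5.1] *Let $B$ be a nonempty scheme, and let $S\to B$ be smooth and surjective, with fibres of dimension $\ge1$. Let $f:X\to S$ be dominant and of finite presentation.*

*(1) Some nonempty subscheme $S'\subset S$, smooth over $B$ and of relative codimension $1$, is quasi-liftable to $X$. When $f$ is smooth, $S'$ can be chosen liftable to $X$.*

*(2) When $X$ is smooth over $B$, some nonempty subscheme $S'\subset S$, étale over $B$, is liftable to $X$.*

Suppose that $B$ is the spectrum of a field $k$. Poonen [7, Theorem 1] had found a point $x\in X$ with $\kappa(x)$ purely inseparable over $\kappa(f(x))$. Assertion (1) adds that $f(x)$ can be taken of codimension $1$, with residue field separable over $k$. For curves, assertion (2) is stated by Kollár [2, Lemma 14]. His argument takes a smooth fibre of an auxiliary function. It gives equal residue fields if that fibre lies over a rational point, which can be arranged when $k$ is infinite. There are related results in [4, Lemma 3.16] for infinite fields and in [3, Lemma 60] for perfect fields.

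The proof in [6] reaches a base field by noetherian approximation and infinitesimal lifting. It then separates perfect fields, treated through values of polynomials, from infinite fields, treated by reducing to curves and cutting a plane model with a transversal line.

We avoid this distinction by not asking for transversality. A root of a polynomial need not be simple in order to be separable over the ground field, and *some* root is separable as soon as the derivative is not identically zero. The proof has three steps:

- Over a field, the substitution $z=t^e$ preserves the condition $dH\neq0$ on a polynomial $H$, for suitable $e$. It follows that a dominant function $t$ on a smooth variety generates the residue field of some separable closed point (3.2).
- Over $B$, we pass an étale multisection through such a point, chosen above a maximal point of $B$. After shrinking, $t$ embeds this multisection in $\mathbb A^1_B$ (4.1). This gives (2).
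- Assertion (1) follows on replacing $B$ by $\mathbb A_B^{d-1}$, where $d$ is the relative dimension of $S$.

No Bertini-type argument, reduction to curves or reduction to a noetherian base is needed, and Poonen's theorem is not assumed.

### 1.2 Plan of the article

In §2 we recall quasi-lifts and prove a routine spreading-out lemma. The main argument, over a field, is in §3. The proof of Theorem 1.1 is completed in §4. The supplementary §5 derives the other results announced in the abstract of [6].

### 1.3 Credits

The reduction to values of a polynomial is Poonen's idea [7]. Euclid's device of using a quantity congruent to $1$ modulo $g$, in order to avoid the zeros of $g$, appears in this setting in [6, 4.1.8 and 5.3.1.1]. The substitution $z=t^e$ is Kronecker's. Lemma 2.2 is a variant of [6, 2.3]. A primitive element for a possibly inseparable extension is used for curves in [6, 5.3.1], and the projection to $\mathbb A^{d-1}$ is used in [6, 5.3.2]. The contribution of this note is to obtain separability from Lemma 3.1, and to pass directly from a fibre to the base. No result of [2], [3], [4], [6] or [7] is used in the proofs.

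### 1.4 Notation and conventions

Subschemes are locally closed. A *maximal point* is the generic point of an irreducible component. A function $t$ on a $B$-scheme is also regarded as a morphism to $\mathbb A^1_B$, and $t(x)\in\kappa(x)$ denotes its value at $x$. We use the following standard facts.

**(F1)** Flat morphisms send maximal points to maximal points. The maximal points of a flat $B$-scheme are the maximal points of its fibres over maximal points of $B$. The image of a dominant quasi-compact morphism contains every maximal point [1, 2.3.4 and 1.1.5].

**(F2)** Let $X$ be smooth over $B$. If $dh_1,\dots,dh_n$ form a basis of $\Omega_{X/B}\otimes\kappa(x)$, then $(h_1,\dots,h_n)$ is an étale morphism from a neighbourhood of $x$ to $\mathbb A^n_B$ [1, 17.11.2].

**(F3)** A finite field extension $K(\alpha,\beta)/K$ with $\beta$ separable over $K$ is generated by one element. No separability of $\alpha$ is required [5, Theorem 5.1].

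**(F4)** Let $T=\varprojlim T_i$ be a filtered limit of affine schemes over $S$. A finite, surjective, radicial $T$-scheme of finite presentation comes by base change from such a scheme over some $T_i$. If $X$ is locally of finite presentation over $S$, every $S$-morphism $T\to X$ factors through some $T_i$ [1, 8.8.2, 8.10.5 and 8.14.2].

**(F5)** If a composite $v\circ u$ is an immersion, so is $u$ [8, Tag 07RK].

## 2 Quasi-lifts

**Definition 2.1.** *Let $X$ and $T$ be $S$-schemes. We call $T$* liftable *to $X$ if there is an $S$-morphism $T\to X$. We call it* quasi-liftable *to $X$ if there is a finite, surjective, radicial morphism $\widetilde T\to T$ with $\widetilde T$ liftable to $X$.*

By base change, if $T$ is liftable to $E$ and $E$ is quasi-liftable to $X$, then $T$ is quasi-liftable to $X$.

**Lemma 2.2.** *Let $f:X\to S$ be locally of finite presentation, and let $\eta\in f(X)$ be a maximal point of $S$. There are an affine open neighbourhood $\operatorname{Spec}A$ of $\eta$ and a monic nonconstant $F\in A[Y]$ such that $E=\operatorname{Spec}A[Y]/(F)$ is étale over $S$ and quasi-liftable to $X$.*

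*Proof.* Put $K=\kappa(\eta)$. Let $M$ be the residue field of a closed point of $X_\eta$, and let $L$ be the separable closure of $K$ in the finite extension $M$. Write $L=K[Y]/(\overline F)$ with $\overline F$ monic and separable. Lift $\overline F$ to a monic polynomial $F$ over an affine neighbourhood $\operatorname{Spec}A$ of $\eta$ on which the discriminant of $F$ is invertible. Then $E$ is étale over $S$.

As $\eta$ is maximal, $K=(\mathscr O_{S,\eta})_{\rm red}$. So when $\operatorname{Spec}A$ shrinks, the schemes $E_0=\operatorname{Spec}A_{\rm red}[Y]/(F)$ have limit $\operatorname{Spec}L$. By (F4), on a small enough neighbourhood, $\operatorname{Spec}M\to\operatorname{Spec}L$ extends to a finite, surjective, radicial morphism $\widetilde E\to E_0$, and $\operatorname{Spec}M\to X$ extends to an $S$-morphism $\widetilde E\to X$. Since $E_0\to E$ is a surjective closed immersion, $\widetilde E\to E$ is again finite, surjective and radicial. □

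## 3 Separable points

In this section $k$ is any field. For a polynomial $H$ over $k$, the condition $dH\ne0$ means that some monomial occurring in $H$ has an exponent which is nonzero in $k$.

**Lemma 3.1.** *Let $H\in k[t,z_1,\dots,z_n]$ satisfy $dH\ne0$. There are an element $\tau$, separable algebraic over $k$, and a $k$-algebra homomorphism $\varphi:k[t,z_1,\dots,z_n]\to k(\tau)$ such that $\varphi(t)=\tau$ and $\varphi(H)=0$.*

*Proof.* We use induction on $n$. If $n=0$, the product rule shows that some irreducible factor of $H$ has nonzero derivative. Take for $\tau$ a root of that factor.

If $n>0$, it suffices to find $e$ such that the substitution $z_n=t^e$ preserves the condition $dH\neq0$. For $e>\deg_tH$, distinct monomials of $H$ remain distinct, so nothing cancels. Choose a monomial of $H$ with an exponent nonzero in $k$, and let $j$ and $i$ be its exponents in $t$ and $z_n$. The substitution replaces these two by $j+ie$ and leaves the others unchanged. If both $j+ie$ and $j+i(e+1)$ vanish in $k$, then so do $i$ and $j$. Hence at least one of $e$ and $e+1$ works. □

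**Proposition 3.2.** *Let $X$ be a smooth $k$-scheme, and let $t:X\to\mathbb A^1_k$ be a $k$-morphism whose image contains the generic point. There is a closed point $x\in X$ such that $\kappa(x)$ is separable over $k$ and generated by $t(x)$.*

*Proof.* We may assume that $X=\operatorname{Spec}R$ is integral, with $t\in R$ transcendental over $k$. Let $L$ be its function field and $n\ge1$ its dimension. By smoothness $\dim_L\Omega_{L/k}=n$, and by (F2) there is a transcendence basis $z_1,\dots,z_n$ with $L$ finite separable over $k(z_1,\dots,z_n)$. After renumbering, $t,z_1,\dots,z_{n-1}$ is also a transcendence basis. Put
$$A=k[t,z_1,\dots,z_{n-1}],\qquad K=\operatorname{Frac}A .$$

Let $w$ generate the separable closure of $K$ in $L$. Then $L$ is both separable and purely inseparable over $K(z_n,w)$, so it equals this field. By (F3), $L=K(y)$ for some $y\neq0$. After multiplying $y$ by a nonzero element of $A$, we may assume that its minimal polynomial
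$$F=Y^m+a_1Y^{m-1}+\dots+a_m$$
lies in $A[Y]$. Since $R$ is finitely generated over $k$, there is a nonzero $g\in A$ with
$$R\subset A_g[y]\cong A_g[Y]/(F).$$

Now consider
$$H=(gU)^mF\Big(\frac1{gU}\Big)=1+a_1gU+\dots+a_m(gU)^m\in A[U].$$
It has degree $m$ in $U$ and vanishes at the generator $1/(gy)$ of $L/K$, so $L\cong K[U]/(H)$. Thus $\Omega_{L/k}$ is presented by the $n+1$ generators $dt,dz_1,\dots,dz_{n-1},dU$ and the single relation $dH=0$. Its dimension is $n$, so $dH\ne0$.

Lemma 3.1 provides $\varphi:A[U]\to k(\tau)$ with $\tau=\varphi(t)$ separable over $k$ and $\varphi(H)=0$. Since $H\equiv1 \pmod{gU}$, we have $\varphi(gU)\ne0$, and $1/\varphi(gU)$ is a root of the image of $F$. Therefore $\varphi|_A$ extends to $A_g[y]$. Restricting to $R$ gives a $k$-algebra homomorphism $R\to k(\tau)$ which sends $t$ to $\tau$. It is surjective, and its kernel is the required point. □

## 4 Smooth schemes over a base

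**Proposition 4.1.** *Let $X\to S\to\mathbb A^1_B$ be morphisms of $B$-schemes, with composite $t$. Assume that $X$ is smooth over $B$ and that the image of $t$ contains a maximal point of $\mathbb A^1_B$. Then some nonempty subscheme of $S$, étale over $B$, is liftable to $X$.*

*Proof.* By (F1), the given maximal point is the generic point of the fibre over a maximal point $b\in B$. Put $k=\kappa(b)$. Proposition 3.2 gives $x\in X_b$ with $\kappa(x)=k[t(x)]$ finite separable over $k$.

Since $\Omega_{\kappa(x)/k}=0$, the space $\Omega_{X/B}\otimes\kappa(x)$ has a basis $dh_1,\dots,dh_n$ in which each $h_i$ vanishes at $x$. By (F2), the equations $h_1=\dots=h_n=0$ define, near $x$, a subscheme $Z\subset X$ which contains $x$ and is étale over $B$. The fibre $Z_b$ is discrete. Shrinking $Z$, we may therefore assume that $Z=\operatorname{Spec}C$ lies over an affine open subscheme $\operatorname{Spec}A\subset B$ and that $C\otimes_Ak=\kappa(x)$.

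Let $\mathfrak p\subset A$ be the minimal prime corresponding to $b$. As $t(x)$ generates $\kappa(x)$, we have $C_{\mathfrak p}=A_{\mathfrak p}[t]+\mathfrak pC_{\mathfrak p}$. Expressing a finite set of generators of the $A$-algebra $C$ in this way, we get
$$C_{\mathfrak p}=A_{\mathfrak p}[t]+IC_{\mathfrak p}$$
for a finitely generated ideal $I\subset\mathfrak pA_{\mathfrak p}$. This ideal is nilpotent because $\mathfrak p$ is minimal. Iterating the equality gives $C_{\mathfrak p}=A_{\mathfrak p}[t]$. By finite generation again, $C_a=A_a[t]$ for some $a\in A\smallsetminus\mathfrak p$.

Thus $t$ is an immersion on $Z'=\operatorname{Spec}C_a$, which contains $x$. By (F5), $Z'\to S$ is an immersion. Its image is the required subscheme. □

### 4.2 Proof of 1.1

Choose a maximal point $b\in B$, and let $\eta$ be the generic point of a component of $S_b$ of dimension $d\ge1$. By (F1), $\eta$ is maximal in $S$ and belongs to $f(X)$. Replace $S$ by a neighbourhood of $\eta$, and $X$ by its inverse image. By (F2), we may then assume that there is an étale morphism
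$$\pi=(t_1,\dots,t_d):S\to\mathbb A^d_B .$$
Both $\pi$ and $t_d$ are flat, so they send $\eta$ to maximal points.

For (2), apply 4.1 to $X\to S\xrightarrow{t_d}\mathbb A^1_B$.

For (1), put $E=X$ if $f$ is smooth, and otherwise take $E$ from Lemma 2.2. In both cases $E$ is smooth over $S$ and its image contains $\eta$. Regard $S$ as a smooth scheme over $B'=\mathbb A^{d-1}_B$ through $t_1,\dots,t_{d-1}$, and apply 4.1, with base $B'$, to
$$E\longrightarrow S\xrightarrow{\ \pi\ }\mathbb A^1_{B'} .$$
We obtain a nonempty subscheme $S'\subset S$ which is étale over $B'$, hence smooth of relative dimension $d-1$ over $B$. It is liftable to $E$. It is therefore quasi-liftable to $X$, and liftable to $X$ when $f$ is smooth. □

## 5 Other base schemes

Theorem 1.1 is now proved. For completeness we treat the other direction pursued in [6]. The arguments below are essentially those of [6] and [7], arranged so as to follow from §§2–4.

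A scheme $S$ is a *Poonen scheme* if, for every nonempty open $V\subset S$ and every dominant morphism $X\to V$ of finite presentation, some point of $V$ is quasi-liftable to $X$.

**Theorem 5.1.** [6, théorème 3.2] *Let $S$ be a nonempty Poonen scheme, and let $f:X\to S$ be dominant and of finite presentation. Some nonempty subscheme $S'$, defined by one equation in an open subscheme of $S$, is quasi-liftable to $X$. When $f$ is smooth, $S'$ can be chosen liftable.*

Such an $S'$ contains a point of codimension $\le1$ in $S$ if $S$ is locally noetherian, and a closed point of $S$ if $S$ is Jacobson.

*Proof.* Apply Lemma 2.2 at a maximal point $\eta$. If $f$ is smooth, $E$ can be taken liftable. Indeed, in the proof of 2.2 we can then choose $M=L$ [8, Tag 056U]. The local ring $\mathscr O_{S,\eta}[Y]/(F)$ has dimension $0$, so it is henselian. The $L$-point of $X$ lifts to this ring by Hensel's lemma for smooth morphisms [1, 18.5.17], and (F4) applies.

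By hypothesis, some point $s\in\operatorname{Spec}A$ is quasi-liftable to $E$. The residue extensions of $E/S$ are separable, so $F$ has a root in $\kappa(s)$. Lift this root to a function $a$ near $s$. The subscheme $F(a)=0$ contains $s$ and is liftable to $E$. □

**Theorem 5.2.** [7; 6, 4.2.3 and §4.3] *An integral scheme $S$ is a Poonen scheme in each of the following cases:*

*(i) $S$ has positive dimension and is of finite type over a field or over $\mathbb Z$;*

*(ii) $S$ has a local ring $(A,\mathfrak m)$ of dimension $\ge2$ in which each nonzero element of $\mathfrak m$ has finitely many minimal primes, all of height $1$.*

Case (ii) includes locally noetherian integral schemes, and spectra of Krull domains, of dimension $\geq 2$. By (F1), the conclusion extends to any scheme whose reduced irreducible components satisfy (i) or (ii).

*Proof.* Let $X\to V\subset S$ be as in the definition. Over a field $k$, shrink $V$ so that it has a dominant morphism to $\mathbb A^1_k$. By 1.1 (1), some $x\in X$ has residue field purely inseparable over that of its image in $\mathbb A^1_k$, hence over that of its image in $V$. Over $\mathbb Z$, either $S$ lies over some $\mathbb F_p$, or the same remark reduces us to the morphism $X\to\operatorname{Spec}\mathbb Z$. In case (ii), we base change to $\operatorname{Spec}A$.

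It remains to treat $A=\mathbb Z$ and $A$ as in (ii). By 2.2, some $\operatorname{Spec}A_g[Y]/(F)$ is quasi-liftable, with $g\ne0$ and $F$ monic of degree $m\geq1$. Rescaling $Y$ by a power of $g$, we may assume $F\in A[Y]$. We need a prime $\mathfrak q\not\ni g$ such that $F$ has a root in $\kappa(\mathfrak q)$, so we may assume $F(0)\ne0$. Put $\Phi(u,v)=v^mF(u/v)$.

If $A=\mathbb Z$, choose $N$ with $|\Phi(1,gN)|>1$. A prime factor of this integer does not divide $gN$, and $1/(gN)$ is a root of $F$ modulo that prime.

In case (ii), we may assume $g\in\mathfrak m$. By prime avoidance, choose $c\in\mathfrak m$ outside the minimal primes of $g$. Since $\Phi(c,g)\equiv c^m\pmod g$, the element $\Phi(c,g)$ also lies in $\mathfrak m$ and outside these primes. A minimal prime $\mathfrak q$ of $\Phi(c,g)$ has height $1$, so it cannot contain $g$. Then $c/g$ is a root of $F$ in $\kappa(\mathfrak q)$. □

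## References

[1] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS 20, 24, 28, 32 (1964–1967).

[2] J. Kollár, *Specialization of zero cycles*, Publ. Res. Inst. Math. Sci. 40 (2004), 689–708; arXiv:math/0205148.

[3] J. Kollár, Z. Tian, *Stable maps of curves and algebraic equivalence of 1-cycles*, arXiv:2302.07069.

[4] D. Krashen, M. Lieblich, M. Shin, *Brauertsch fields*, arXiv:2305.06464.

[5] J. S. Milne, *Fields and Galois Theory*, Kea Books, 2022.

[6] L. Moret-Bailly, *Points rationnels dans leur fibre : compléments à un théorème de Poonen*, arXiv:1910.14542.

[7] B. Poonen, *Points having the same residue field as their image under a morphism*, J. Algebra 243 (2001), 224–227.

[8] The Stacks Project Authors, *The Stacks Project*, https://stacks.math.columbia.edu.
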